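\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathcal{M}_{sym}^{d\times d}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[From scalar to matrix concentration]{From scalar to matrix concentration for dependent random variables}
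\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for sums $\sum_{i=1}^n X_iA_i$ with deterministic matrices of low rank, the matrix Bernstein inequality follows from the scalar one. The only assumption on the vector $X$ is Bernstein's bound on the Laplace transforms of its linear forms. Both parameters of the inequality are the same as in the independent case, and the dimensional factor is replaced by $ne^r$, where $r$ bounds the ranks. For arbitrary ranks the subgaussian term is still inherited, while the subexponential one involves the Hilbert--Schmidt norm. Examples show that the dependence on the rank and on $n$ cannot be dropped.

As a consequence, we obtain matrix Bernstein inequalities under spectral independence, with the optimal dependence on its parameter and with no lower bound on the marginals. In particular, spectrally independent sampling schemes sparsify graphs as efficiently as independent sampling.
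\end{abstract}

\maketitle

\section{Introduction}

Matrix versions of the Chernoff and Bernstein inequalities go back to the non-commutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP} and to the work of Rudelson \cite{Rud}, Ahlswede and Winter \cite{AW} and Tropp \cite{Tro}. In many of their best known applications, such as covariance estimation, sampling rows of a matrix and spectral sparsification of graphs \cite{SS}, the summands have rank one.

For dependent summands the theory has advanced one model at a time. Typically a scalar inequality came first, and its matrix counterpart required a new non-commutative argument. This happened for pipage rounding \cite{HO}, for random walks on expanders \cite{GLSS}, for random spanning trees and other Strong Rayleigh measures \cite{KS}, and very recently for random bases of arbitrary matroids \cite{Erc}. Kaufman, Kyng and Sold\`a \cite{KKS} covered many binary models at once by assuming that the influence matrices are bounded as operators on $\ell_\infty$. Under the same assumption Adamczak and Kavvadias \cite{AK} obtained a Bernstein inequality with the variance proxy of the independent case.

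These developments lead to two questions. The first is whether the separate arguments are necessary, or whether scalar concentration already implies matrix concentration. The second is whether the $\ell_\infty$ bound of \cite{KKS,AK} can be relaxed to a bound on the eigenvalues of the influence matrices. This weaker condition, called spectral independence \cite{ALO}, is the basic notion of weak dependence in the theory of high-dimensional expanders and Gibbs samplers. Dikstein and Hopkins \cite{DH} derived scalar exponential concentration from it, and scalar Chernoff bounds from stronger forms of expansion. Poincar\'e inequalities do pass from scalars to matrices \cite{ABY,GKS}, but they give only exponential tails.

We answer both questions for summands of low rank. Suppose that all linear forms in a random vector $X$ satisfy the usual Bernstein bound on the Laplace transform. We prove that for symmetric matrices $A_i$ of rank at most $r$ the sum $Z=\sum_{i=1}^nX_iA_i$ satisfies
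\[
\p(\|Z-\E Z\|\ge t)\le ne^r\exp\Big(-\min\Big(\frac{t^2}{\alpha^2},\frac t\beta\Big)\Big),
\]
where $\alpha,\beta$ are, up to absolute constants, the parameters one would get for independent $X_i$ (Theorem \ref{thm:main}). Nothing else is assumed about the dependence. If $n$ is polynomial in the dimension $d$ and $r=O(\log d)$, which is always so in graph sparsification, this is the matrix Bernstein inequality in its full strength. For arbitrary ranks we get the same subgaussian parameter and a larger subexponential one (Theorem \ref{thm:HS}). Both results apply to spectrally independent vectors (Theorem \ref{thm:SI}, Corollary \ref{cor:sparse}). We also show that in general the answer to the first question is negative, even for binary vectors (Theorem \ref{thm:limits}). We do not settle whether spectral independence gives the full inequality for matrices of arbitrary rank.

The closest earlier arguments we know use chaining. Rudelson \cite{Rud2} treated sums of rank one matrices by majorizing measures, after a symmetrization which relies on independence (see also \cite{Lee}). Kapralov, Krauthgamer, Tardos and Yoshida \cite{KKTY} analysed graph sparsification by scalar Chernoff bounds, at the cost of additional logarithms. Our proof of Theorem \ref{thm:main} uses no symmetrization, trace inequalities or majorizing measures. We split a test vector by a greedy algorithm, so that the quadratic form becomes a sum of bilinear terms, each having one argument with a short description. The other argument is handled by writing a bounded linear function as a mixture of sines, on which Gaussian smoothing acts as multiplication by a constant.

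Section \ref{sec:notation} fixes the notation and the assumptions. The theorems are stated and compared with earlier work in Section \ref{sec:results}: the passage from scalars to matrices in Section \ref{sec:transfer}, spectral independence in Section \ref{sec:SI} and the examples in Section \ref{sec:limits}. The proofs follow in the same order in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Basic notation}
We write $[n]=\{1,\ldots,n\}$, and $\MS$ stands for the real symmetric $d\times d$ matrices. The Euclidean norm and inner product are $|\cdot|$ and $\ip\cdot\cdot$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm and $\preceq$ the positive semidefinite order. Given $v\in[0,\infty)^n$, we put $\|a\|_v^2=\sum_iv_ia_i^2$. Relative entropy is denoted by $\KL(\cdot|\cdot)$. The letters $c,C$ denote positive absolute constants, which may change between occurrences.

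For a $\{0,1\}^n$-valued random vector $X$ we set $p=\E X$. Such a vector is homogeneous if $\sum_iX_i$ is almost surely constant.

\subsection{Assumptions on random vectors}

\begin{defi}[Scalar Bernstein condition]
Let $v\in[0,\infty)^n$ and $b>0$. An integrable random vector $X$ in $\R^n$ satisfies $\B(v,b)$ if
\[
\E\exp\ip a{X-\E X}\le\exp(\|a\|_v^2)\qquad\text{whenever }\|a\|_\infty\le1/b.
\]
\end{defi}

This is the estimate by which scalar Chernoff and Bernstein bounds are usually proved. Independent binary variables satisfy $\B(p,1)$. Negatively associated ones satisfy $\B(2p,2)$, as one sees by separating the positive and negative parts of $a$ with the Cauchy--Schwarz inequality. The occupation times of a stationary finite Markov chain with absolute spectral gap $\gamma$ satisfy $\B(C\E X/\gamma,C/\gamma)$, see \cite{JSF}. A sum of $m$ independent vectors satisfying $\B(v,b)$ satisfies $\B(mv,b)$.

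\begin{defi}[Spectral independence]
Let $\eta>0$. A $\{0,1\}^n$-valued random vector $X$ is one-sided spectrally independent with parameter $\eta$ if
\[
\Var(\ip fX\,|\,\mathcal E)\le\eta\sum_{i=1}^nf_i^2\,\E(X_i|\mathcal E)
\]
for all $f\in\R^n$ and all events $\mathcal E=\{\forall_{i\in\Lambda}X_i=1\}$, $\Lambda\subseteq[n]$, of positive probability. It is two-sided spectrally independent with parameter $\eta$ if
\[
\Var(\ip fX\,|\,\mathcal E)\le\eta\sum_{i=1}^nf_i^2\,\Var(X_i|\mathcal E)
\]
for all $f$ and all events $\mathcal E=\{\forall_{i\in\Lambda}X_i=x_i\}$, $x\in\{0,1\}^\Lambda$, of positive probability.
\end{defi}

The one-sided and two-sided influence matrices of \cite{KKS,AK} arise by dividing the $i$-th row of the conditional covariance matrix by $\E(X_i|\mathcal E)$ and $\Var(X_i|\mathcal E)$, respectively. The definition says that their eigenvalues are at most $\eta$, whereas $\ell_\infty$-independence with parameter $D$ says that their $\ell_\infty\to\ell_\infty$ norms are at most $D$. Thus $\ell_\infty$-independence implies spectral independence with $\eta=D$.

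The two-sided notion is that of \cite{ALO}. The one-sided notion includes high-dimensional expanders. If the top faces of a complex have $k$ vertices and the walks on all links have second eigenvalue at most $\lambda\ge0$, then a random top face has parameter $1+(k-1)\lambda$. For example, for a uniform $k$-clique in a typical graph $G(N,1/2)$ with $N$ large, $\eta$ is close to one, while $D$ is of order $k$.

\section{Main results}\label{sec:results}

Throughout, $A_1,\ldots,A_n\in\MS$ are deterministic and
\[
Z=\sum_{i=1}^nX_iA_i,\qquad R=\max_{i\le n}\|A_i\|,\qquad R_{HS}=\max_{i\le n}\|A_i\|_{HS}.
\]

\subsection{Matrix Bernstein inequalities from the scalar one}\label{sec:transfer}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a random vector in $\R^n$ satisfying $\B(v,b)$, and let all $A_i$ have rank at most $r$, where $r\ge1$. Then for all $t>0$,
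\begin{equation}\label{eq:main}
\p(\|Z-\E Z\|\ge t)\le ne^r\exp\Big(-\frac1C\min\Big(\frac{t^2}{\sigma^2},\frac t{bR}\Big)\Big),
\end{equation}
where $\sigma^2=\|\sum_{i=1}^nv_iA_i^2\|$ and $C$ is an absolute constant.
\end{theorem}

\begin{remark}\label{re:prefactor}
For independent $X_i$ the same bound holds with the factor $2d$ in front \cite{Tro}. If $ne^r\le(2d)^K$ with $K\ge1$, then in \eqref{eq:main} we may also put $2d$ in front, replacing $C$ by $CK$. Indeed, $\min(1,y)\le y^{1/K}$ for $y\ge0$. Rectangular matrices are covered by the usual dilation, which doubles the rank.
\end{remark}

Without a restriction on the ranks, the subgaussian part of the inequality is still inherited.

\begin{theorem}\label{thm:HS}
Let $X$ satisfy $\B(v,b)$ and let $A_1,\ldots,A_n\in\MS$ be arbitrary. With $\sigma$ as above, for all $t>0$,
\[
\p(\|Z-\E Z\|\ge t)\le4nd\exp\Big(-\frac1C\min\Big(\frac{t^2}{\sigma^2},\frac t{bR_{HS}\log(4nd)}\Big)\Big).
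\]
\end{theorem}

\subsection{Spectrally independent random vectors and spectral approximation}\label{sec:SI}

\begin{theorem}\label{thm:SI}
Let $X$ be a $\{0,1\}^n$-valued random vector which is either homogeneous and one-sided spectrally independent, or two-sided spectrally independent, with parameter $\eta$. Then $X$ satisfies $\B(2\eta p,4\eta)$. If all $A_i$ have rank at most $r$, then for $t>0$,
\[
\p(\|Z-\E Z\|\ge t)\le ne^r\exp\Big(-\frac1{C\eta}\min\Big(\frac{t^2}{\|\sum_ip_iA_i^2\|},\frac tR\Big)\Big).
\]
For arbitrary $A_i$ the same holds with $4nd$ in place of $ne^r$ and $R_{HS}\log(4nd)$ in place of $R$.
\end{theorem}

\begin{remark}
The inequality of \cite{AK} assumes $\ell_\infty$-independence and has $D^2$ in place of $\eta$. It holds for all ranks, with the factor $2d$. In the range described in Remark \ref{re:prefactor}, Theorem \ref{thm:SI} therefore has both a weaker assumption and a stronger conclusion. The linear dependence on $\eta$ is optimal already for $d=1$, as one sees by repeating each of several independent variables $\eta$ times. The results of Ercan \cite{Erc} also hold for all ranks. They concern Lorentzian laws, which are one-sided spectrally independent with $\eta=1$.
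\end{remark}

\begin{remark}
The difficulty in Theorem \ref{thm:SI} lies in the weights $p_i$. Bounding the contribution of each coordinate with $|a_i|>1/(4\eta)$ by $|a_i|\le4\eta a_i^2$, we get $\E\exp\ip a{X-p}\le\exp(4\eta|a|^2)$ for all $a$. Talagrand's comparison theorem for subgaussian processes \cite{Tal} then gives, for all ranks,
\[
\E\|Z-\E Z\|\le C\sqrt{\eta\log(2d)}\,\Big\|\sum_{i=1}^nA_i^2\Big\|^{1/2}.
\]
This suffices if the $p_i$ are bounded from below, but not for sparse sampling.
\end{remark}

\begin{cor}\label{cor:sparse}
Let $X$ have mean $p\in(0,\infty)^n$ and satisfy $\B(2\eta p,4\eta)$, e.g., let it be as in Theorem \ref{thm:SI}. Let $A_i\succeq0$ have rank at most $r$, put $A=\sum_iA_i$ and assume that $A_i\preceq\alpha p_iA$ for all $i$. If $\varepsilon,\delta\in(0,1)$ and $X^{(1)},\ldots,X^{(m)}$ are independent copies of $X$, with
\[
m\ge C\alpha\eta\,\varepsilon^{-2}\big(r+\log(n/\delta)\big),
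\]
then with probability at least $1-\delta$,
\[
(1-\varepsilon)A\preceq\frac1m\sum_{l=1}^m\sum_{i=1}^n\frac{X_i^{(l)}}{p_i}A_i\preceq(1+\varepsilon)A.
\]
\end{cor}

When $A_i$ are the Laplacians of the edges of a graph on $d$ vertices, we have $r=1$ and $n\le d^2$, and the assumption says that $\alpha p_i$ dominates the leverage score of the $i$-th edge. For bounded $\alpha$ and $\eta$, a spectral sparsifier is thus obtained from $O(\varepsilon^{-2}\log d)$ samples. For random spanning trees this was proved in \cite{KKS}, matching a lower bound of \cite{KS}.

\subsection{Limits of the passage from scalars to matrices}\label{sec:limits}

\begin{theorem}\label{thm:limits}
Each of the following examples exists for arbitrarily large $d$.
\begin{itemize}
\item[(i)] A vector $X$ in $\R^n$, $n\le d^2$, satisfying $\B(v,4)$, and matrices with $R=1$, $\|\sum_iv_iA_i^2\|\le2$, such that $\E\|Z-\E Z\|\ge c\sqrt d$.
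\item[(ii)] A binary vector $X$ with $n\le d$, satisfying $\B(9p,2)$, and matrices with $R=1$ and $s:=\|\sum_ip_iA_i^2\|\ge\log^{5/4}d$, such that $\E\|Z-\E Z\|\ge s/2$.
\item[(iii)] A binary vector $X$ with $n=2^d$, satisfying $\B(9p,2)$, and rank one orthogonal projections $A_i$ with $\E Z=\id$, such that $\E\|Z-\E Z\|\ge c\log^2d$.
\end{itemize}
\end{theorem}

The matrix Bernstein inequality would give $O(\log d)$ in (i) and (iii), and $O(\sqrt{s\log d})=o(s)$ in (ii). Part (i) shows that the Hilbert--Schmidt norm in Theorem \ref{thm:HS} is optimal up to logarithms. By (ii), the dependence on the rank cannot be removed from Theorem \ref{thm:main} even for binary vectors. Hence an extension of the first inequality of Theorem \ref{thm:SI} without this dependence would have to use more than $\B(v,b)$. By (iii), one cannot replace $n$ with $d$ in Theorem \ref{thm:main}, even for $r=1$.

\section{Proofs}\label{sec:proofs}

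In Sections \ref{sec:lemmas} and \ref{sec:proof-transfer} the vector $X$ satisfies $\B(v,b)$, and we write $\xi=X-\E X$ and $W=\sum_i\xi_iA_i$. We may discard the zero matrices. We may also assume that $\sigma>0$, since $v_i=0$ forces $\xi_i=0$ almost surely.

\subsection{Preliminary lemmas}\label{sec:lemmas}

The assumption on $X$ enters only through the following change of measure, which is standard in the PAC-Bayesian method (see \cite{Cat}, and \cite{Oli,Zhi} for its use in random matrix theory).

\begin{lemma}\label{le:change}
Let $Q$ be a probability measure on a measurable space and let $a$ be a measurable map from this space to $[-\beta,\beta]^n$. Fix $0<\lambda\le1/(b\beta)$ and $u\ge0$. With probability at least $1-2e^{-u}$, for all probability measures $Q'$ simultaneously,
\[
\Big|\int\ip a\xi\,dQ'\Big|\le\lambda\int\|a\|_v^2\,dQ'+\frac{\KL(Q'|Q)+u}\lambda.
\]
\end{lemma}

\begin{proof}
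Put $\phi_\pm=\pm\lambda\ip a\xi-\lambda^2\|a\|_v^2$. By $\B(v,b)$ and Fubini's theorem, $\E\int e^{\phi_\pm}dQ\le1$. So with the required probability both integrals are at most $e^u$. It remains to use the inequality $\int\phi\,dQ'\le\KL(Q'|Q)+\log\int e^\phi dQ$.
\end{proof}

Apply the lemma to the constant map whose $i$-th coordinate is $\|A_i\|$ and whose other coordinates vanish, with $s=u+\log(4n)$ in place of $u$ and $\lambda=\min(\sqrt s/\sigma,1/(bR))$. Since $v_i\|A_i\|^2\le\sigma^2$, a union bound shows that with probability at least $1-e^{-u}/2$,
\begin{equation}\label{eq:max}
\max_{i\le n}|\xi_i|\|A_i\|\le2\sigma\sqrt{u+\log(4n)}+2bR(u+\log(4n)).
\end{equation}

The next lemma is the key estimate. The supremum in it costs only the term $\delta^{-2}$, with no logarithmic factor.

\begin{lemma}\label{le:sine}
Let $y_1,\ldots,y_n\in\R^d$ satisfy $\sum_iv_i|y_i|^2\le S^2$ and $\max_i|y_i|\le\beta$, where $S,\beta>0$. For $\delta>0$ let
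\[
\mathcal K=\{w\in\R^d\colon|w|\le2\text{ and }|\ip{y_i}w|\le\delta|y_i|\text{ for all }i\}.
\]
For $u\ge0$ and $I=u+\delta^{-2}$, with probability at least $1-2e^{-u}$,
\[
\sup_{w\in\mathcal K}\Big|\sum_{i=1}^n\xi_i\ip{y_i}w\Big|\le C\delta\big(S\sqrt I+b\beta I\big).
\]
\end{lemma}

\begin{proof}
Fix a smooth, odd, compactly supported function equal to the identity on $[-1,1]$. Fourier inversion gives a real Schwartz function $h$ such that
\begin{equation}\label{eq:fourier}
\theta=\int_\R h(s)\sin(s\theta)\,ds\qquad\text{for }|\theta|\le1.
\end{equation}
Write $y_i=|y_i|\theta_i$ with unit vectors $\theta_i$, and define $a\colon\R^d\to\R^n$ by $a(z)_i=|y_i|\sin\ip{\theta_i}z$. Then $\|a\|_\infty\le\beta$ and $\|a\|_v\le S$ everywhere. If $Q_z$ is the Gaussian measure with mean $z$ and covariance $\id$, then
\[
\int a\,dQ_z=e^{-1/2}a(z),\qquad\KL(Q_z|Q_0)=|z|^2/2.
\]
Use Lemma \ref{le:change} with $Q=Q_0$ and $\lambda=\min(\sqrt I/S,1/(b\beta))$. As $\lambda^2S^2\le I$, with probability at least $1-2e^{-u}$,
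\[
|\ip{a(z)}\xi|\le\frac{\sqrt e}\lambda\Big(2I+\frac{|z|^2}2\Big)\qquad\text{for all }z\in\R^d.
\]
For $w\in\mathcal K$ we have $|\ip{\theta_i}w|\le\delta$ whenever $y_i\ne0$, and $|sw/\delta|^2/2\le2s^2I$. Hence, by \eqref{eq:fourier},
\[
\Big|\sum_i\xi_i\ip{y_i}w\Big|=\delta\Big|\int_\R h(s)\ip{a(sw/\delta)}\xi\,ds\Big|\le2\sqrt e\,\frac{\delta I}\lambda\int_\R|h(s)|(1+s^2)\,ds.
\]
Since $I/\lambda\le S\sqrt I+b\beta I$, the lemma follows.
\end{proof}

We now describe the decomposition of a test vector. Assume that the $A_i$ have rank at most $r$, and let $P_i$ be the orthogonal projection onto the range of $A_i$. In the unit sphere of each range choose a $1$-net with at most $3^r$ points, and let $\mathcal D$ be the union of these nets. Unit vectors at distance at most one have inner product at least $1/2$. Therefore, for all $w\in\R^d$,
\begin{equation}\label{eq:net}
\tfrac12\max_i|P_iw|\le\max_{y\in\mathcal D}\ip yw\le\max_i|P_iw|.
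\end{equation}
Put $\delta_j=2^{-j}$. For $j\ge1$ and $N\ge0$ let $T_{j,N}$ be the set of vectors
\[
z=\frac{\delta_j}2(y^1+\cdots+y^N),\qquad y^1,\ldots,y^N\in\mathcal D,
\]
which satisfy $\max_i|P_iz|\le3\delta_j$. This set has at most $(3^rn)^N$ elements. By \eqref{eq:net}, each of them satisfies
\begin{equation}\label{eq:z-norm}
|z|^2=\frac{\delta_j}2\sum_{l=1}^N\ip{y^l}z\le\frac32N\delta_j^2.
\end{equation}

\begin{lemma}\label{le:greedy}
For every unit vector $x\in\R^d$ there are vectors $x_0=x,x_1,x_2,\ldots$ and integers $N_j\ge0$ such that
\[
|x_j|\le1,\qquad\max_i|P_ix_j|\le\delta_j,\qquad x_{j-1}-x_j\in T_{j,N_j},\qquad\sum_{j\ge1}N_j\delta_j^2\le4.
\]
\end{lemma}

The proof is the classical perceptron argument, which was used to bound covering numbers by Zhang \cite{Zha}. What matters here is that all scales share a single budget.

\begin{proof}
The first two conditions hold for $j=0$. Given $x_{j-1}$, start from $w=x_{j-1}$. As long as $\max_i|P_iw|>\delta_j$, use \eqref{eq:net} to find $y\in\mathcal D$ with $\ip yw\ge\delta_j/2$, and replace $w$ by $w-\delta_jy/2$. Each such step decreases $|w|^2$ by at least $\delta_j^2/4$. So the procedure stops after some number $N_j$ of steps, at a vector which we call $x_j$, and $N_j\delta_j^2\le4(|x_{j-1}|^2-|x_j|^2)$. Summing over $j$ gives the last condition. Finally, $|P_i(x_{j-1}-x_j)|\le\delta_{j-1}+\delta_j=3\delta_j$.
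\end{proof}

\subsection{Proofs of results from Section \ref{sec:transfer}}\label{sec:proof-transfer}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $L=r+\log n$. We will show that for $u\ge0$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:goal}
\|W\|\le C\big(\sigma\sqrt{L+u}+bR(L+u)\big).
\end{equation}
To deduce \eqref{eq:main}, choose $L+u=\min(t^2/\sigma^2,t/(bR))/C'$ with $C'$ large. If this makes $u$ negative, then \eqref{eq:main} with the constant $C'$ is trivial.

Fix $j,N\ge1$ and $z\in T_{j,N}$, and let $y_i=A_iz$. By \eqref{eq:z-norm} and the identity $A_i=A_iP_i$,
\[
\sum_iv_i|y_i|^2\le\sigma^2|z|^2\le\frac32\sigma^2N\delta_j^2,\qquad|y_i|\le3R\delta_j.
\]
Since $y_i$ lies in the range of $P_i$, we also have $|\ip{y_i}w|\le|y_i||P_iw|$. Apply Lemma \ref{le:sine} with $\delta=3\delta_j$ and with $u+3NL+j+1$ in place of $u$. The corresponding $I$ satisfies
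\[
\delta_j^2I\le m_{j,N}:=\delta_j^2u+3LN\delta_j^2+1.
\]
Thus, outside an event of probability $2e^{-u-3NL-j-1}$,
\begin{equation}\label{eq:bilinear}
|\ip{Wz}w|\le C\Big(\sigma\sqrt{N\delta_j^2\,m_{j,N}}+bRm_{j,N}\Big)
\end{equation}
for all $w$ with $|w|\le2$ and $\max_i|P_iw|\le3\delta_j$. The set $T_{j,N}$ has at most $e^{2NL}$ elements and $L\ge1$. Hence the union of the exceptional events over all $j,N,z$ has probability at most
\[
2e^{-u-1}\sum_{j,N\ge1}e^{-N-j}\le e^{-u}/2.
\]
So with probability at least $1-e^{-u}$ we have \eqref{eq:max} and all the inequalities \eqref{eq:bilinear}. The latter hold trivially for $N=0$.

On this event take any unit vector $x$, and let $x_j,N_j$ be given by Lemma \ref{le:greedy}. Put $J=\lceil\log n\rceil\le L$. Since $W$ is symmetric,
\begin{equation}\label{eq:telescope}
\ip{Wx}x=\sum_{j=1}^J\ip{W(x_{j-1}-x_j)}{x_{j-1}+x_j}+\ip{Wx_J}{x_J}.
\end{equation}
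Inequality \eqref{eq:bilinear} applies to each term of the sum. Moreover,
\[
\sum_{j=1}^JN_j\delta_j^2\le4,\qquad\sum_{j=1}^Jm_{j,N_j}\le u+12L+J\le u+13L.
\]
By the Cauchy--Schwarz inequality, the sum in \eqref{eq:telescope} is bounded in absolute value by the right-hand side of \eqref{eq:goal}. For the last term, $\delta_J^2\le1/n$ gives
\[
|\ip{Wx_J}{x_J}|\le\sum_i|\xi_i|\|A_i\||P_ix_J|^2\le\max_i|\xi_i|\|A_i\|,
\]
and we use \eqref{eq:max}. Taking the supremum over $x$ proves \eqref{eq:goal}.
\end{proof}

For matrices of high rank the nets used above are too large. Instead, we estimate each $\ip{A_ix}x$ from noisy copies of $x$ and stop the chaining separately for each coordinate, in the spirit of Ossiander's adaptive truncation \cite{Oss}.

\begin{proof}[Proof of Theorem \ref{thm:HS}]
Put $\ell_0=\log(4nd)$ and $h_i=\|A_i\|_{HS}$. As before, it suffices to show that for $\ell\ge\ell_0$, with probability at least $1-e^{-\ell}$,
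\begin{equation}\label{eq:goal-HS}
\|W\|\le C(\sigma\sqrt\ell+bR_{HS}\ell_0\ell).
\end{equation}
Let $j_0$ be the integer with $\ell\le4^{j_0}<4\ell$ and let $J=j_0+\lceil\ell_0\rceil$.

\emph{Step 1: approximation in $\|\cdot\|_v$.}
For a unit vector $x$ put $t(x)=(\ip{A_ix}x)_{i\le n}$, so that $\|t(x)\|_v\le\sigma$. If $g_i$ are independent standard Gaussian variables, then $\E\|\sum_i\sqrt{v_i}g_iA_i\|\le C\sigma\sqrt{\log(2d)}$, see \cite{Tro}. By the majorizing measure theorem \cite{Tal}, there are therefore maps $\pi_j$ from the unit sphere to $\R^n$, $j\ge0$, where $\pi_j$ takes at most $2^{4^j}$ values, such that for every $x$,
\begin{equation}\label{eq:MMT}
\sum_{j\ge0}2^j\Delta_j\le C\sigma\sqrt\ell,\qquad\text{where }\Delta_j=\|t(x)-\pi_j(x)\|_v.
\end{equation}

\emph{Step 2: Gaussian estimators.}
Fix $x$ and write $t=t(x)$. Let $\Omega_x$ be the symmetric set of those $g\in\R^d$ for which, for all $i$,
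\[
|A_ig|\le K\sqrt\ell\,h_i,\quad|\ip{A_ix}g|\le K\sqrt\ell\,|A_ix|,\quad|\ip{A_ig}g-\tr A_i|\le K\ell h_i.
\]
By the standard tail bounds for Gaussian linear and quadratic forms, $\Omega_x$ has standard Gaussian measure at least $1-e^{-2\ell}$ if the absolute constant $K\ge1$ is large enough. Let $G$ be a standard Gaussian vector conditioned on $\Omega_x$. Let $Y_j,Y_j'$, $j_0\le j\le J$, be independent, with $Y_j$ and $Y_j'$ distributed as $x+2^{-j}G$. We write $\E_x,\p_x$ for integration over these auxiliary vectors.

Put $q_{ij}=\ip{A_iY_j}{Y_j}-4^{-j}\tr A_i$, and define $q_{ij}'$ in the same way from $Y_j'$. Both $q_{ij}-t_i$ and $q'_{ij}-t_i$ are distributed as
\[
e_{ij}=2^{1-j}\ip{A_ix}G+4^{-j}(\ip{A_iG}G-\tr A_i).
\]
Before conditioning, the two summands are centered and uncorrelated, and the quadratic form has variance $2h_i^2$. Conditioning at most doubles second moments. By symmetry it keeps the first summand centered, and its effect on the mean of the second is bounded by the Cauchy--Schwarz inequality. Thus
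\begin{equation}\label{eq:error}
\E_xe_{ij}^2\le8(4^{-j}|A_ix|^2+16^{-j}h_i^2),\qquad|\E_xe_{ij}|\le\frac{h_i}{nd}.
\end{equation}

Let $\tau_i$ be the first $j\in[j_0,J)$ with $|A_iY_j|>2K\sqrt\ell\,h_i2^{-j}$, and let $\tau_i=J$ if there is none. The first condition defining $\Omega_x$ gives
\begin{equation}\label{eq:stop}
\tau_i\ge j\ \Longrightarrow\ |A_ix|\le6K\sqrt\ell\,h_i2^{-j},\qquad\quad\tau_i=j<J\ \Longrightarrow\ |A_ix|\ge h_i2^{-j}.
\end{equation}
For $j=j_0$ the first implication follows instead from $|A_ix|\le h_i$. Consequently, for $j\le\tau_i$, both $q_{ij}$ and $q_{ij}'$ are within distance $\beta_{ij}:=13K^2\ell h_i4^{-j}$ of $t_i$.

\emph{Step 3: the chain.}
Let $c_{ij}$ be the point of $[q_{ij}-\beta_{ij},q_{ij}+\beta_{ij}]$ nearest to $\pi_j(x)_i$, and let $c_{i,j_0-1}=0$. For $j_0\le j\le\tau_i$ this interval contains $t_i$, so
\begin{equation}\label{eq:clip}
|c_{ij}-t_i|\le\min(2\beta_{ij},|\pi_j(x)_i-t_i|).
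\end{equation}
For $j_0\le j\le J$ define $a^j\in\R^n$ by
\[
a^j_i=(c_{ij}-c_{i,j-1})\1_{\{\tau_i\ge j\}}+(q_{ij}'-c_{ij})\1_{\{\tau_i=j<J\}}.
\]
The sum $\sum_ja_i^j$ equals $q'_{i\tau_i}$ if $\tau_i<J$, and $c_{iJ}$ otherwise. As $\tau_i$ is independent of the vectors $Y_j'$, we get from \eqref{eq:error} and \eqref{eq:clip} that
\begin{equation}\label{eq:bias}
\Big|t_i-\sum_j\E_xa_i^j\Big|\le\frac{h_i}{nd}+2\beta_{iJ}\le\frac{C\|A_i\|}n.
\end{equation}
By \eqref{eq:clip} and $|t_i|\le\beta_{ij_0}$, we have $\|a^j\|_\infty\le\beta_j:=C\ell R_{HS}4^{-j}$.

Put $\sigma_j^2=\sum_iv_i|A_ix|^2\p_x(\tau_i=j)$, so that $\sum_j\sigma_j^2\le\sigma^2$. Then \eqref{eq:error}, \eqref{eq:stop} and \eqref{eq:clip} give
\[
S_j(x):=(\E_x\|a^j\|_v^2)^{1/2}\le2\Delta_j+\Delta_{j-1}+2^{2-j}\sigma_j,
\]
where for $j=j_0$ the term $\Delta_{j-1}$ is replaced by $\sigma$. There are at most $C\ell_0$ values of $j$, so by \eqref{eq:MMT} and the Cauchy--Schwarz inequality,
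\begin{equation}\label{eq:sum-S}
\sum_{j=j_0}^J2^jS_j(x)\le C\sigma\sqrt\ell.
\end{equation}

\emph{Step 4: change of measure.}
The vector $a^j$ is a function, the same for all $x$, of
\[
U_j=(\pi_{j-1}(x),\pi_j(x),Y_{j_0},\ldots,Y_j,Y_j').
\]
We truncate the coordinates of this function to $[-\beta_j,\beta_j]$, which does not change $a^j$. The law of $Y_k$ has relative entropy at most $4^k/2+\log2$ with respect to the centered Gaussian measure with covariance $4^{-k}\id$. Let $Q_j$ be the product of the uniform measures on the ranges of $\pi_{j-1},\pi_j$ and of the corresponding Gaussian measures. It does not depend on $x$, and the law of $U_j$ has relative entropy at most $C4^j$ with respect to it.

Apply Lemma \ref{le:change} to $Q_j$ with $u=C\ell$ and
\[
\lambda=\min\Big(\frac{2^j}s,\frac1{b\beta_j}\Big),\qquad s=\frac{k\sigma}{2^j\ell},
\]
for all $j_0\le j\le J$ and all integers $1\le k\le C\ell^{3/2}$. If the constant in $u$ is large enough, all the conclusions hold with probability at least $1-e^{-\ell}/2$. By \eqref{eq:sum-S}, for each $x$ and $j$ one of these numbers $s$ satisfies $S_j(x)\le s\le S_j(x)+2^{-j}\sigma/\ell$. Since $u\le C4^j$, we obtain for all $x$ and $j$,
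\[
|\ip{\E_xa^j}\xi|\le C\big(2^jS_j(x)+\sigma/\ell+bR_{HS}\ell\big).
\]
Now $\ip{Wx}x=\ip t\xi$. Summing over $j$ with the help of \eqref{eq:sum-S}, and bounding the remainder by \eqref{eq:bias} and \eqref{eq:max} with $u=\ell$, we arrive at \eqref{eq:goal-HS}.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:SI}}

It remains to verify the scalar condition. We use the stability of spectral independence under small external fields. The argument is a version of Oppenheim's trickle-down method \cite{Opp}, in the continuous form developed in \cite{AKV,CCCYZ}.

\begin{lemma}\label{le:tilt}
Let $X\sim\mu$ be homogeneous and one-sided spectrally independent with parameter $\eta$, and let $\|a\|_\infty\le1/(4\eta)$. For $s\in[0,1]$ the probability measure $\mu_s(x)\propto e^{s\ip ax}\mu(x)$ is one-sided spectrally independent with parameter $2\eta$.
\end{lemma}

\begin{proof}
We may assume that $X$ is not deterministic. By homogeneity, $\mu_s$ does not change if we replace $a$ by the vector $h$ with $h_i=a_i+\|a\|_\infty\in[0,1/(2\eta)]$.

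Let $\kappa(s)>0$ be the best parameter for $\mu_s$. It is the maximum of the quotients
\[
\frac{\Var_{\mu_s}(\ip fX|\mathcal E)}{\sum_if_i^2\E_{\mu_s}(X_i|\mathcal E)}
\]
over the admissible events $\mathcal E$ and over unit vectors $f$ supported on the coordinates with nonzero conditional mean. This compact index set does not depend on $s$, so $\kappa$ is Lipschitz on $[0,1]$. At an interior point of differentiability, $\kappa'(s)$ equals the derivative of any quotient which attains the maximum at $s$.

Fix such $s,\mathcal E,f$. Write $\E'$ for the expectation under $\mu_s(\cdot|\mathcal E)$ and put $q_i=\E'X_i$. If $q_i>0$, write $\E_i$ and $\Var_i$ for the mean and variance after conditioning further on $X_i=1$. Rescale $f$ so that $\sum_iq_if_i^2=1$, and put $Y=\ip fX$. Maximality in $f$ means that the covariance of $Y$ and $X_i$ equals $\kappa(s)q_if_i$, that is,
\[
\E_iY-\E'Y=\kappa(s)f_i.
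\]
Let $\phi=(Y-\E'Y)^2-\kappa(s)\sum_jf_j^2X_j$, so that $\E'\phi=0$. The derivative of the quotient is the covariance of $\phi$ and $\ip hX$. Hence $\kappa'(s)=\sum_ih_iq_i\E_i\phi$. The event $\mathcal E\cap\{X_i=1\}$ is also admissible, so
\[
\E_i\phi=\Big(\Var_iY-\kappa(s)\sum_jf_j^2\E_iX_j\Big)+(\E_iY-\E'Y)^2\le\kappa(s)^2f_i^2.
\]
Thus $\kappa'\le\kappa^2/(2\eta)$ almost everywhere, and $1/\kappa(s)\ge1/\eta-s/(2\eta)\ge1/(2\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SI}]
Consider first the homogeneous case. With $a$ and $\mu_s$ as in Lemma \ref{le:tilt}, put $V(s)=\sum_ia_i^2\E_{\mu_s}X_i$. By the lemma and the Cauchy--Schwarz inequality,
\[
V'(s)=\Cov_{\mu_s}\Big(\sum_ia_i^2X_i,\sum_ia_iX_i\Big)\le2\eta\|a\|_\infty V(s)\le V(s)/2.
\]
So $V(s)\le2V(0)$ on $[0,1]$. The function $\psi(s)=\log\E e^{s\ip a{X-p}}$ satisfies $\psi(0)=\psi'(0)=0$ and $\psi''(s)=\Var_{\mu_s}\ip aX\le4\eta V(0)$. Therefore $\psi(1)\le2\eta\sum_ip_ia_i^2$, which is $\B(2\eta p,4\eta)$.

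If $X$ is two-sided spectrally independent, then after conditioning on the values of any set of coordinates,
\begin{align*}
\Var\Big(\sum_i\big(f_iX_i+f_i'(1-X_i)\big)\Big)&\le\eta\sum_i\Var\big(f_iX_i+f_i'(1-X_i)\big)\\
&\le\eta\sum_i\E\big(f_i^2X_i+(f_i')^2(1-X_i)\big).
\end{align*}
Thus the homogeneous vector $(X_1,\ldots,X_n,1-X_1,\ldots,1-X_n)$ is one-sided spectrally independent with parameter $\eta$. The first case, applied to linear forms in its first $n$ coordinates, again gives $\B(2\eta p,4\eta)$.

The tail bounds now follow from Theorems \ref{thm:main} and \ref{thm:HS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Restrict all matrices to the range of $A$ and put $\widetilde A_i=A^{-1/2}A_iA^{-1/2}/(mp_i)$. Then $0\preceq\widetilde A_i\preceq(\alpha/m)\id$ and $\sum_imp_i\widetilde A_i=\id$. The vector $\sum_lX^{(l)}$ satisfies $\B(2m\eta p,4\eta)$. Apply Theorem \ref{thm:main} to this vector and the matrices $\widetilde A_i$, with $t=\varepsilon$, noting that $\sigma^2\le2\alpha\eta/m$ and $bR\le4\alpha\eta/m$.
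\end{proof}

\subsection{Proofs of results from Section \ref{sec:limits}}

Both binary examples are mixtures of product measures.

\begin{lemma}\label{le:mixture}
Let $\nu$ be the uniform probability measure on a finite set $V$. Let $\nu_\omega$ be a random measure on $V$ with atoms of mass at most one and with $\E\nu_\omega=m\nu$. Assume that
\begin{equation}\label{eq:mixture}
\E\exp\big(\nu_\omega(f)-m\nu(f)\big)\le\exp\big(2m\nu(f^2)\big)\qquad\text{whenever }\|f\|_\infty\le1.
\end{equation}
Given $\omega$, let $(X_i)_{i\in V}$ be independent binary variables with means $\nu_\omega(\{i\})$. Then $X$ satisfies $\B(9p,2)$.
\end{lemma}

\begin{proof}
For $\|a\|_\infty\le1/2$ the function $f=e^a-1$ satisfies $|f|\le2|a|$ and $f\le a+a^2$. Hence $\E e^{\ip aX}\le\E e^{\nu_\omega(f)}\le\exp(m\nu(a)+9m\nu(a^2))$.
\end{proof}

We will use Bonami's inequality \cite{Bon}. If $T_\rho$ multiplies the part of degree $j$ of a function on the discrete cube by $\rho^j$, then $\|T_\rho g\|_k\le\|g\|_2$ for $2\le k\le1+\rho^{-2}$.

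Example (ii) is modelled on the hidden matching problem, and its Fourier analysis follows Gavinsky, Kempe, Kerenidis, Raz and de Wolf \cite{GKKRW}. They used this problem to separate classical from quantum side information. For the link between such questions and matrix sampling see \cite{CW}.

\begin{proof}[Proof of Theorem \ref{thm:limits}]
(i) Let $d$ be a power of two. The real tensor products of Pauli matrices form an orthogonal basis $A_1,\ldots,A_n$ of $\MS$ with $A_i^2=\id$. For a standard Gaussian vector $g$ put $X_i=d^{-3/2}(\ip{A_ig}g-\tr A_i)$. Then $\ip aX=\ip{Mg}g-\tr M$, where $M=d^{-3/2}\sum_ia_iA_i$ and $\|M\|_{HS}=|a|/d\le\|a\|_\infty$. Diagonalizing $M$, we get $\log\E e^{\ip aX}\le2\|M\|_{HS}^2$ if $\|M\|\le1/4$. So $\B(v,4)$ holds with $v_i=2/d^2$. On the other hand $Z=d^{-1/2}(gg^T-\id)$, whence $\E Z=0$ and $\E\|Z\|\ge(d-1)/\sqrt d$.

(ii) Let $q$ be large, $m=\lfloor q^{1/3}/20\rfloor$ and $M=10m$. Let $V$ consist of the pairs $(\pi,w)$, where $\pi$ is a permutation of $[q]$ and $w\in\{-1,1\}^q$. Let $\omega=(x,y)$ be uniform on $\{-1,1\}^{2q}$. Define $\nu_\omega$ as $m$ times the law of $(\pi,w)$, where $\pi$ is uniform and $w_l=x_ly_{\pi(l)}\zeta_l$, with independent signs $\zeta_l$ of mean $1/2$.

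To check \eqref{eq:mixture}, expand $f(\pi,w)=\sum_S\hat f_\pi(S)w^S$, where $w^S=\prod_{l\in S}w_l$, and put $\varepsilon^2=\nu(f^2)\le1$. The function
\[
F(\omega)=\frac{\nu_\omega(f)}m-\nu(f)=\sum_{S\ne\emptyset}2^{-|S|}\,\E_\pi\hat f_\pi(S)x^Sy^{\pi(S)}
\]
is centered and $|F|\le2$. Let $F_j$ be its part of degree $2j$. For $|S|=|T|=j$ we have $\p(\pi(S)=T)=\binom qj^{-1}$. Applying the Cauchy--Schwarz inequality to each coefficient, we get
\[
\sum_{j\ge1}4^j\binom qj\|F_j\|_2^2\le\varepsilon^2.
\]
Put $F'=\sum_{j\le M}F_j$ and $F''=F-F'$, so that $\|F''\|_2^2\le4^{-M}\varepsilon^2$. Let $2\le k\le M$. Since $M^3\le q/8$, the numbers $(k^2/4)^j\binom qj^{-1}$ decrease for $1\le j\le M$. Bonami's inequality thus gives
\[
\|F'\|_k^2\le\sum_{j\le M}k^{2j}\|F_j\|_2^2\le\frac{k^2\varepsilon^2}{4q}.
\]
As $|F|^k\le(2|F'|)^k+2^k(F'')^2$, we obtain $\E|F|^k\le((k/\sqrt q)^k+2^k4^{-M})\varepsilon^2$. For $k>M$ we use $\E|F|^k\le2^k\varepsilon^2$. Together with $k!\ge(k/e)^k$ this yields
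\[
\E e^{mF}\le1+\varepsilon^2\Big(\sum_{k\ge2}\Big(\frac{em}{\sqrt q}\Big)^k+e^{2m}4^{-M}+\sum_{k>M}\Big(\frac e5\Big)^k\Big)\le1+\varepsilon^2,
\]
so Lemma \ref{le:mixture} applies.

To $(\pi,w)$ assign the matrix $\left(\begin{smallmatrix}0&U\\U^T&0\end{smallmatrix}\right)$, where $U$ has entries $w_l$ at the positions $(l,\pi(l))$ and zeros elsewhere. Its square is the identity. The resulting random sum $Z_0$ is centered, and testing it on the unit vector $\omega/\sqrt{2q}$ gives $\E\lambda_{\max}(Z_0)\ge m/2$.

Now take $q$ independent copies of this model, and let the $l$-th copy act on the $l$-th factor of $(\R^{2q})^{\otimes q}$. The concatenated vector satisfies $\B(9p,2)$. We have $d=(2q)^q$, $n=q\,q!\,2^q\le d$ and $s=qm$, which exceeds $\log^{5/4}d$ for large $q$. The largest eigenvalues of the copies add up, so $\E\|Z\|\ge s/2$.

(iii) Let $d$ be large, $V=\{-1,1\}^d$ and $A_y=yy^T/d$ for $y\in V$. Put $N=d^{1/5}$, $J=\lfloor\frac12\log_2N\rfloor$ and, for $2\le j\le J$,
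\[
\rho_j=2^{-j/2},\qquad m_j=2^{j-4}\log N.
\]
Then $\sum_jm_j\le N$. For $\omega$ uniform on $V$, let $\nu_{\omega,j}$ be the product measure on $V$ with mean $\rho_j\omega$, and set
\[
\nu_\omega=\sum_jm_j\nu_{\omega,j}+\Big(d-\sum_jm_j\Big)\nu.
\]
The atoms of $\nu_\omega$ have mass at most $d(3/4)^d\le1$. Moreover $\E\nu_\omega=d\nu$, so $\E Z=\id$.

Let $\|f\|_\infty\le1$, $g=f-\nu(f)$ and $\varepsilon=\|g\|_2$. The function $F=\nu_\omega(f)-d\nu(f)=\sum_jm_jT_{\rho_j}g(\omega)$ is centered, with $|F|\le2N$ and $\|F\|_2\le N\varepsilon$. If $\varepsilon\ge N^{-2}$, then $F\le2d\varepsilon^2$ and \eqref{eq:mixture} holds.

If $\varepsilon<N^{-2}$, consider the events $E_j=\{|T_{\rho_j}g|>1/N\}$. By the inequalities of Bonami and Markov,
\[
\p(E_j)\le(N\varepsilon)^{2^j}\le N^2\varepsilon^2N^{-2^{j-1}}.
\]
If no $E_j$ occurs, then $|F|\le1$. If $j$ is the largest index for which $E_j$ occurs, then $F\le1+4m_j$, i.e., $e^F\le eN^{2^{j-2}}$. Therefore
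\[
\E e^F\le\E(1+F+F^2)+e\sum_jN^{2^{j-2}}\p(E_j)\le1+2N^2\varepsilon^2
\]
for large $d$, and \eqref{eq:mixture} holds again. So Lemma \ref{le:mixture} applies. Finally,
\[
\E\|Z\|\ge\frac1d\E\ip{Z\omega}\omega\ge\sum_jm_j\rho_j^2=\frac{J-1}{16}\log N\ge c\log^2d.
\]
Since $\|\E Z\|=1$, this completes the proof.
\end{proof}

\end{document}
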